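\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\title[Gabor frames over aperiodic sets]{A density criterion for Schwartz Gabor frames over aperiodic sets}
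\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse of the Balian--Low Theorem, with one window and in every dimension, for point sets that have no group structure. A set of low complexity in the time-frequency plane that does not resonate with the symplectic form admits a Schwartz Gabor frame if and only if its lower Beurling density exceeds one. The window is random, and the frame bounds are given by the edges of the Marchenko--Pastur law. This covers all self-similar tilings outside an explicit arithmetic class, which for lattices is the class of rational lattices, and almost every dilate of any linearly repetitive set. The main tool is a new spectral estimate for Gaussian matrices with strongly dependent entries.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(s)=e^{2\pi i s}$. The time-frequency shift by $z=(x,\omega)\in\R^d\times\R^d$ acts on $L^2(\R^d)$ as
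\[
(\pi(z)f)(t)=e(\langle\omega,t-x/2\rangle)f(t-x).
\]
With this choice of phase $\pi(z)^*=\pi(-z)$, and
\begin{equation}\label{eq:comm}
\pi(w)\pi(z)=e(\Omega(z,w))\,\pi(z)\pi(w),
\end{equation}
where $\Omega((x,\omega),(x',\omega'))=\langle x,\omega'\rangle-\langle x',\omega\rangle$ is the symplectic form.

Throughout, $\Lambda\subseteq\R^{2d}$ is a uniformly discrete set, with lower and upper Beurling densities $D^-=D^-(\Lambda)$ and $D^+=D^+(\Lambda)$. For a window $g$ in the Schwartz space $\mathcal S(\R^d)$, the Gabor system $\pi(\Lambda)g$ has the bounded analysis operator
\[
C_{g,\Lambda}\colon L^2(\R^d)\to\ell^2(\Lambda),\qquad C_{g,\Lambda}f=(\langle f,\pi(\lambda)g\rangle)_{\lambda\in\Lambda}.
\]
The system is a \emph{frame} if $C_{g,\Lambda}^*C_{g,\Lambda}$ is invertible, and a \emph{Riesz sequence} if $C_{g,\Lambda}C_{g,\Lambda}^*$ is invertible. By the Balian--Low Theorem of Gr\"ochenig, Ortega-Cerd\`a and Romero \cite[Corollary~1.2]{GOR}, a Schwartz Gabor frame forces $D^->1$, and a Schwartz Gabor Riesz sequence forces $D^+<1$. We study the opposite direction.

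\begin{problem}\label{prob}
Suppose that $D^-(\Lambda)>1$. When does $\Lambda$ admit a Gabor frame with a window in $\mathcal S(\R^d)$?
\end{problem}

For $d=1$ the Gaussian always works, by the theorems of Lyubarskii and Seip--Wallst\'en \cite{Lyu,SW}. For lattices the problem has recently been settled in all dimensions. Jakobsen--Luef \cite{JL}, building on Rieffel \cite{Rie}, treated the non-rational lattices, meaning those on which $\Omega$ takes an irrational value. Enstad--Thiel--Vilalta \cite{ETV} gave a sufficient inequality for rational lattices. De Dios Pont--Liehr--Taylor \cite{DLT} found rational lattices of density greater than one without Schwartz Gabor frames, and Caragea--Pfander \cite{CP} proved that the inequality of \cite{ETV} is also necessary.

Much less is known for irregular sets when $d\geq2$. Kreisel \cite{Kre} constructed multiwindow frames over quasicrystals. The closest result to ours is due to Liu--Ma--Zheng \cite[Theorem~A]{LMZ}. For aperiodic repetitive sets of finite local complexity, they show that $D^->1$ suffices if one may cut $\Lambda$ into finitely many pieces and use a different window on each piece. As they explain, their method does not give a single window. It applies comparison of projections to a module over a groupoid $\mathrm C^*$-algebra, and the elements of that module are windows that depend on the local pattern. In fact, the statement with a single window is false in that generality (Example~\ref{ex:fail}).

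We solve Problem~\ref{prob} for a large class of irregular sets by a different method. We begin with the most concrete case.

\begin{definition}\label{def:tiling}
Let $\mathcal T$ be a repetitive tiling of $\R^{2d}$, of finite local complexity, by translates of finitely many labelled prototiles $T_a$. It is \emph{self-similar} with factor $\vartheta>1$ if it is reproduced by dilating by $\vartheta$ and then subdividing according to a rule
\[
\vartheta T_a=\bigcup_b\,(T_b+\mathcal D_{ab})
\]
whose matrix $(\#\mathcal D_{ab})$ is primitive; see \cite{Sol97}. Marking finitely many points in each prototile produces a \emph{self-similar set} $\Lambda$. A \emph{return vector} is a vector $v$ such that $T,T+v\in\mathcal T$ for some tile $T$. We call $\mathcal T$ and $\Lambda$ \emph{rational} if both of the following hold:
\begin{enumerate}
\item all algebraic conjugates of $\vartheta$, other than $\vartheta$, have modulus at most one;
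\item $\Omega(v,v')\in\Q(\vartheta)$ for all return vectors $v,v'$.
\end{enumerate}
\end{definition}

The factor $\vartheta$ is an algebraic integer, since $\vartheta^{2d}$ is an eigenvalue of $(\#\mathcal D_{ab})$. A lattice is self-similar with $\vartheta=2$, and then rationality has its usual meaning.

\begin{theorem}\label{thm:1}
Let $\Lambda\subseteq\R^{2d}$ be a non-rational self-similar set. Then $\Lambda$ admits a Schwartz Gabor frame if and only if $D^-(\Lambda)>1$, and a Schwartz Gabor Riesz sequence if and only if $D^+(\Lambda)<1$.
\end{theorem}

This comes from a theorem that assumes no algebraic or hierarchical structure. Let $B_L$ be the ball of radius $L$ about $0$. For finite families $E,F$ in $\R^{2d}$ put
\[
W_k(E,F)=\big(e(k\,\Omega(\lambda,\mu))\big)_{\lambda\in E,\,\mu\in F},\qquad W_k(F)=W_k(F,F).
\]

\begin{definition}\label{def:main}
The set $\Lambda$ is \emph{non-resonant} if there are $\delta\in(0,1)$ and arbitrarily large $L$ such that
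\begin{equation}\label{eq:nonres}
\|W_k((\Lambda-x)\cap B_L)\|\leq L^{2d-\delta}\qquad\text{for all }x\in\R^{2d}\text{ and }k=1,2.
\end{equation}
Let $N_\Lambda(L)$ be the least number of points $x_j$ such that for each $x\in\R^{2d}$ there is a $j$ with
\[
(\Lambda-x)\cap B_L\subseteq\Lambda-x_j+B_{1/L}\quad\text{and}\quad(\Lambda-x_j)\cap B_L\subseteq\Lambda-x+B_{1/L}.
\]
We say that $\Lambda$ has \emph{low complexity} if, for every $c>0$, we have $N_\Lambda(L)\leq\exp(L^c)$ for all large $L$.
\end{definition}

Condition \eqref{eq:nonres} asks for any power saving over the trivial bound $O(L^{2d})$. The number $N_\Lambda(L)$ is a covering number of the hull of $\Lambda$. Finite local complexity is not required.

\begin{theorem}\label{thm:2}
Let $\Lambda\subseteq\R^{2d}$ be non-resonant and of low complexity, and let $\eps>0$. There is $g\in\mathcal S(\R^d)$ with $\|g\|_2=1$ such that $C=C_{g,\Lambda}$ satisfies
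\begin{enumerate}
\item $\|C\|^2\leq(\sqrt{D^+}+1)^2+\eps$;
\item $CC^*\geq(1-\sqrt{D^+})^2-\eps$, if $D^+<1$;
\item $C^*C\geq(\sqrt{D^-}-1)^2-\eps$, if $D^->1$.
\end{enumerate}
In particular, $\Lambda$ admits a Schwartz Gabor frame if and only if $D^->1$, and a Schwartz Gabor Riesz sequence if and only if $D^+<1$.
\end{theorem}

The window is the Gaussian times an explicit random polynomial, see \eqref{eq:window}, and it works with probability close to one. The bounds depend on $\Lambda$ only through its densities. They are the edges of the Marchenko--Pastur law, as if the vectors $\pi(\lambda)g$ were independent.

Recall that a Delone set $\Lambda$ is \emph{linearly repetitive} if there is $C_0$ such that, for $L\geq1$ and all $x$, every ball of radius $C_0L$ contains an $x'$ with $(\Lambda-x')\cap B_L=(\Lambda-x)\cap B_L$; see \cite{LP}.

\begin{corollary}\label{cor}
Let $\Lambda\subseteq\R^{2d}$ be linearly repetitive. For almost every $s>0$, the set $s\Lambda$ admits a Schwartz Gabor frame if and only if $D^-(s\Lambda)>1$.
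\end{corollary}

Random windows have been studied for finite Gabor systems by Pfander--Rauhut--Tropp \cite{PRT} and Salanevich \cite{Sal}. To reach the critical density we need the exact lower spectral edge of a Gaussian matrix that has fewer independent parameters than rows. The intrinsic freeness inequalities of Bandeira--Boedihardjo--van Handel \cite{BBH} require a small covariance parameter, and here that parameter is not small. Theorem~\ref{thm:rmt} provides a substitute in terms of three partial transposes. For Gabor systems, these are controlled by the matrices $W_k$.

\section{Non-resonant sets}

Translating $E$ or $F$ multiplies the rows and columns of $W=W_k(E,F)$ by unimodular numbers, so it does not change $\|W\|$. Passing to subfamilies does not increase $\|W\|$. Moreover,
\begin{equation}\label{eq:fourth}
\|W\|^4\leq\|WW^*\|_{\HS}^2=\sum_{\lambda,\lambda'\in E}\Big|\sum_{\mu\in F}e(k\,\Omega(\lambda-\lambda',\mu))\Big|^2.
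\end{equation}

\begin{proposition}\label{prop:LR}
A linearly repetitive set $\Lambda$ has low complexity, and $s\Lambda$ is non-resonant for almost every $s>0$.
\end{proposition}

\begin{proof}
A $1/L$-net in a ball of radius $O(L)$ can serve as the points $x_j$. Hence $N_\Lambda(L)=O(L^{4d})$.

The set $E_L=\Lambda\cap B_{(C_0+1)L}$ contains a translate of each $(\Lambda-x)\cap B_L$. The function $\psi(t)=(\sin(\pi t)/\pi t)^2$ satisfies $0\leq\widehat\psi\leq1_{[-1,1]}$. By \eqref{eq:fourth},
\[
\int_0^\infty\psi(t)\|W_k(\sqrt t\,E_L)\|^4\,dt\leq\#\{(\lambda,\lambda',\mu,\mu')\in E_L^4:|\Omega(\lambda-\lambda',\mu-\mu')|\leq1\}.
\]
Given $\lambda\neq\lambda'$ and $\mu'$, the point $\mu$ is confined to a slab of bounded width. So the right side is $O(L^{8d-1})$. By Fatou's lemma, for almost every $t$ we have $\sum_{k=1}^2\|W_k(\sqrt t\,E_L)\|^4=O(L^{8d-1})$ along a sequence $L\to\infty$. This gives \eqref{eq:nonres} for $\sqrt t\,\Lambda$ with any $\delta<1/4$.
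\end{proof}

For self-similar sets we need a variant of Pisot's classical argument on powers that stay close to integers.

\begin{lemma}\label{lem:pisot}
Let $\vartheta\geq2$ be an algebraic integer and $\theta\in\R\setminus\{0\}$. Assume that $\theta\notin\Q(\vartheta)$, or that $\vartheta$ has another conjugate of modulus greater than one. Then there are $c,\rho\in(0,1)$ such that infinitely many $n$ have the following property. If $u=\sum_{0\leq j<cn}\eta_j\vartheta^j$ with $\eta_j\in\{0,\pm1\}$ not all zero, then $\dist(u\theta\vartheta^l,\Z)>\rho$ for some $0\leq l<n$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $\vartheta$, with roots $\vartheta=\vartheta_1,\dots,\vartheta_r$. Choose $\rho$ such that $1/\rho$ exceeds the sum of the moduli of the coefficients of $P$. Let $c$ be small, and suppose that for every large $n$ some $u_n$ violates the property. Then $|u_n|\geq1$ because $\vartheta\geq2$. All conjugates of $u_n$ are $O(e^{C_1cn})$, where $C_1$ depends only on $\vartheta$.

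Write $u_n\theta\vartheta^l=K_l+\eps_l$ with $K_l\in\Z$ and $|\eps_l|\leq\rho$, for $0\leq l<n$. By the choice of $\rho$, the integers $K_l$ satisfy the linear recurrence defined by $P$. Hence $K_l=\operatorname{Tr}(\alpha_n\vartheta^l)$ for some $\alpha_n$ in $\mathcal M=P'(\vartheta)^{-1}\Z[\vartheta]$, the dual of $\Z[\vartheta]$ under the trace form. Denoting the conjugates of $\alpha_n$ by $\alpha_n^{(i)}$, we get
\[
\eps_l=(u_n\theta-\alpha_n)\vartheta^l-\sum_{i\geq2}\alpha_n^{(i)}\vartheta_i^l.
\]
Invert a Vandermonde matrix on the first $r$ and on the last $r$ values of $l$. This gives
\[
|u_n\theta-\alpha_n|=O(\vartheta^{-n}),\qquad|\alpha_n^{(i)}|=O(\min(1,|\vartheta_i|^{-n}))\quad(i\geq2).
\]
In particular, $\alpha_n\neq0$ for large $n$ and $\alpha_n=O(e^{C_1cn})$.

The field norms of non-zero elements of $\mathcal M$ are bounded away from zero. If $|\vartheta_i|>1$ for some $i\geq2$, then for small $c$ the norm of $\alpha_n$ tends to zero, a contradiction. Otherwise consider $\alpha_nu_{n+1}-\alpha_{n+1}u_n\in\mathcal M$. It has size $O(\vartheta^{-n}e^{C_1cn})$ and its conjugates are $O(e^{2C_1cn})$, so for small $c$ it vanishes for all large $n$. Thus $\alpha_n/u_n$ is eventually constant. It converges to $\theta$, so $\theta\in\Q(\vartheta)$, again a contradiction.
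\end{proof}

The next proof uses the Erd\H os--Kahane counting argument, which Bufetov--Solomyak \cite{BS} applied to exponential sums over substitutions.

\begin{proposition}\label{prop:selfsimilar}
Every non-rational self-similar set is non-resonant.
\end{proposition}

\begin{proof}
Return vectors span $\R^{2d}$. So there are return vectors $v,v'$ such that $\theta=\Omega(v,v')$ is non-zero, and either $\theta\notin\Q(\vartheta)$ or $\vartheta$ has another conjugate of modulus greater than one. By primitivity, after multiplying $v$ and $v'$ by a power of $\vartheta$, they are return vectors for tiles of every type. Replace the subdivision rule by its $q$th iterate, where $q$ is large and the $q$th powers of the conjugates of $\vartheta$ are distinct. This preserves the hypothesis on $\theta$ and $\vartheta$. By repetitivity, we may now assume that $\vartheta\geq2$ and that every $\mathcal D_{ab}$ contains two elements differing by $v$ and two elements differing by $v'$. Let $m_*=\max\#\mathcal D_{ab}$. Apply Lemma~\ref{lem:pisot} to $2\theta$, let $n$ be one of the resulting integers, and put $L=\vartheta^n$.

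Let $E_a$ be the family of positions of the tiles in the $n$-fold subdivision of $\vartheta^nT_a$. It has $O(L^{2d})$ members, namely the sums
\[
\lambda=\sum_{j<n}\vartheta^jd_j,\qquad d_j\in\mathcal D_{a_{j+1}a_j},\quad a_n=a.
\]
A ball of radius $L$ meets a bounded number of tiles of $\vartheta^n\mathcal T$. Its intersection with $\Lambda$ is therefore covered by a bounded number of translates of the $E_a$, and it suffices to bound $\|W_k(E_a,E_b)\|$. By \eqref{eq:fourth}, we only need to show that
\begin{equation}\label{eq:goal}
\E_{\lambda,\lambda'}\big|\E_\mu\,e(k\,\Omega(\lambda-\lambda',\mu))\big|^2=O(e^{-c'n})
\end{equation}
for some $c'>0$, where $\lambda,\lambda'\in E_a$ and $\mu\in E_b$ are independent and uniform.

Conditionally on the sequence of types, the digits $d_j$ are independent and uniform. Using the pairs of digits that differ by $v'$, we get
\begin{equation}\label{eq:riesz}
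\big|\E_\mu\,e(k\,\Omega(\lambda-\lambda',\mu))\big|\leq\prod_{l<n}\Big(1-\frac2{m_*}\big(1-|\cos\pi x\vartheta^l|\big)\Big),
\end{equation}
where $x=k\,\Omega(\lambda-\lambda',v')$. Divide $\R/\Z$ into equal arcs of length at most $\rho/2$, one of them centered at $0$. The \emph{itinerary} of $x$ is the sequence of arcs containing $x\vartheta^l$ for $l<n$. Fix a small $\beta>0$. If the itinerary has at least $\beta n$ non-central entries, then \eqref{eq:riesz} is exponentially small in $n$. The number of remaining itineraries is at most $e^{\gamma n}$, where $\gamma\to0$ as $\beta\to0$.

Fix $\lambda'$ and an itinerary. In each $\mathcal D_{ab}$ designate one pair differing by $v$, and let $J$ be the set of $j<cn$ for which the digit $d_j$ of $\lambda$ lies in the designated pair. Condition on the types, on $J$, and on the digits outside $J$. This leaves $2^{\#J}$ equally likely values of $\lambda$. For any two of them, the values of $x$ differ by $k\theta u$ with $u$ as in Lemma~\ref{lem:pisot}. Equal itineraries would give $\dist(2\theta u\vartheta^l,\Z)\leq\rho$ for all $l<n$, which is excluded. So the fixed itinerary has probability at most $\E\,2^{-\#J}\leq(1-1/m_*)^{cn}$. For small $\beta$, summing over the $e^{\gamma n}$ itineraries proves \eqref{eq:goal}.
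\end{proof}

\section{Gaussian random matrices}

Let $A_1,\dots,A_s\colon H_1\to H_2$ be operators between finite-dimensional Hilbert spaces. Let $\xi_1,\dots,\xi_s$ be independent complex Gaussians with $\E|\xi_i|^2=1$, and put
\[
X=\sum_i\xi_iA_i,\qquad Q=\E X^*X=\sum_iA_i^*A_i,\qquad Q'=\E XX^*=\sum_iA_iA_i^*.
\]
With $e_{ij}$ the matrix units on $\C^s$, define
\[
\mathsf T_1=\sum_{i,j}A_j^*A_i\otimes e_{ij},\qquad\mathsf T_2=\sum_{i,j}A_jA_i^*\otimes e_{ij},\qquad\mathsf T_3=\sum_iA_i\otimes A_i^*,
\]
and $\kappa=\kappa(X)=\max_l\|\mathsf T_l\|$. Note that $\kappa(X^*)=\kappa(X)$. For independent entries of variance $1/n$ one finds $\kappa=1/n$.

\begin{theorem}\label{thm:rmt}
Let $a\geq b>0$ and $\delta,\eps\in(0,1)$, and let $n$ be sufficiently large in terms of these four numbers. Suppose that $\dim H_1,\dim H_2\leq n$, $Q\leq a$, $Q'\leq b$ and $\kappa\leq n^{-\delta}$. Then
\[
\|X^*X-Q-b\|\leq2\sqrt{ab}+\eps
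\]
with probability at least $1-\exp(-n^{\delta/2})$.
\end{theorem}

We follow Haagerup--Thorbj\o rnsen \cite{HT} in using the orthogonal polynomials of the Marchenko--Pastur law and in reducing to scalar $Q$ and $Q'$. Bounding a Wick pairing by evaluating it from left to right goes back to Buchholz \cite{Buc}, and parameters that measure crossings appear in \cite{Tro,BBH}. The new step is Lemma~\ref{lem:pairing}(2), which extracts many factors of $\kappa$ from any complicated pairing.

Let $m$ be even. Put $B_i^x=A_i$ for odd $x$ and $B_i^x=A_i^*$ for even $x$. A \emph{pairing} is an involution $\sigma$ of $\{1,\dots,2m\}$ that exchanges odd and even numbers. Its value is
\[
\val(\sigma)=\sum\tr\big(B^{2m}_{i_{2m}}\cdots B^1_{i_1}\big),
\]
where the sum is over all indices with $i_x=i_{\sigma(x)}$ for every $x$. We call $\sigma$ \emph{reduced} if $\sigma(x)\neq x+1$ for all $x\neq m$. An \emph{ascent} is an $x$ with $\sigma(x)<\sigma(x+1)$.

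\begin{lemma}\label{lem:pairing}
Suppose that $\dim H_1,\dim H_2\leq n$, $Q\leq a$ and $Q'\leq b\leq a$. Let $K\geq2$ be an integer.
\begin{enumerate}
\item At most $(2m+1)^{25K^{10}}$ pairings have fewer than $5K^5$ ascents. Each of them satisfies $|\val(\sigma)|\leq n(ab)^{m/2}(a/b)^{5K^5}$.
\item A reduced pairing with at least $5K^5$ ascents satisfies $|\val(\sigma)|\leq n^3a^{m-K}\kappa^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{sweep} consists of a partition of $\{1,\dots,2m\}$ into $r$ intervals, called lines, a direction on each line, and a list of all $2m$ positions that respects these directions. Insert orthonormal bases at the $r$ cuts of the trace. This writes $\val(\sigma)$ as a sum of at most $n^r$ matrix coefficients, between unit vectors, of a product of $2m$ operators taken in the order of the list. The operators act on a tensor product with one factor $H_1$ or $H_2$ for each line, and one factor $\C^s$ for each pair of $\sigma$ of which exactly one member has been listed so far. Position $x$ acts on the factor of its line by
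\[
v\mapsto\sum_iB_i^xv\otimes e_i\qquad\text{or}\qquad v\otimes e_i\mapsto B_i^xv,
\]
according to whether $x$ is listed before or after $\sigma(x)$. On a backward line, $B_i^x$ is replaced by its transpose. Each of these operators has norm at most $\sqrt a$. In the following two situations, which we call \emph{gains}, two consecutive operators have a product of norm at most $\kappa$.
\begin{enumerate}
\item[(G1)] The positions $x,x+1$ lie on a forward line and are consecutive in the list, $\sigma(x+1)$ precedes them, and $\sigma(x)$ follows them. The product is $\mathsf T_1$ or $\mathsf T_2$, tensored with an identity.
\item[(G2)] The positions $x,\sigma(x)$ lie on different forward lines and are consecutive in the list. The product is $\mathsf T_3$, tensored with an identity.
\end{enumerate}
The \emph{standard sweep} has a single forward line. Call $x$ \emph{left} if $\sigma(x)>x$, and \emph{right} otherwise. Call $x$ a \emph{peak} if $x$ is left and $x+1$ is right, and a \emph{valley} if $x$ is right and $x+1$ is left. Valleys are ascents, peaks are not, and there is one more peak than there are valleys.

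(1): Split $\{1,\dots,2m\}$ into $5K^5$ consecutive, possibly empty, intervals $I_p$ on which $\sigma$ decreases. The numbers $\#(I_p\cap\sigma(I_q))$ determine $\sigma$. Indeed, they determine the intervals $I_p$ and their subintervals $I_p\cap\sigma(I_q)$, and $\sigma$ maps $I_p\cap\sigma(I_q)$ decreasingly onto $I_q\cap\sigma(I_p)$. This gives the count.

In the standard sweep, odd left and even right positions have norm at most $\sqrt a$, and the others have norm at most $\sqrt b$. So the positions $2j-1,2j$ together contribute at most $\sqrt{ab}$, unless $2j-1$ is a peak, in which case they contribute at most $a$. There are at most $5K^5$ peaks, and the bound follows.

(2): It suffices to find a sweep with at most three lines and $K$ disjoint gains. Since $\sigma$ is reduced, every peak other than $m$ gives a gain (G1) in the standard sweep. We may therefore assume that there are at most $K$ peaks. Then there are at least $4K^5$ ascents $x$ for which $x$ and $x+1$ are both left or both right. The reflection $x\mapsto2m+1-x$ conjugates the value, preserves the number of ascents, and exchanges left and right. So we may assume that $2K^5$ of these ascents are of the first kind. The left positions form at most $K$ maximal intervals. One of them, say $I$, thus contains $K^4$ disjoint pairs $\{x,x+1\}$ with $x$ an ascent. Let $c=\max I$. Then $\sigma(I)\subseteq(c,2m]$.

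Suppose that $\sigma$ is increasing on some $x_1<\dots<x_K$ in $I$. Take the forward lines $[1,c]$ and $(c,2m]$, and list $x_j$ and $\sigma(x_j)$ consecutively for each $j$. This gives $K$ gains (G2).

Otherwise, two applications of the Erd\H os--Szekeres theorem give ascents $x_1<\dots<x_{K^2}$, among those chosen above, for which both $y_j=\sigma(x_j)$ and $y_j'=\sigma(x_j+1)$ decrease with $j$. Recall that $y_j<y_j'$. Take $[1,c]$ as a forward line. We select $K$ indices and the remaining lines as follows.
\begin{itemize}
\item If $y'_{j+K-1}>y_j$ for some $j$, select $j,\dots,j+K-1$ and take the backward lines $(c,y_j]$ and $(y_j,2m]$. The selected $y_i$ lie on the first of them, and the selected $y_i'$ on the second.
\item If not, select $1,K,2K-1,\dots$ and take the backward line $(c,2m]$. Here $y_1'>y_1>y_K'>y_K>\cdots$.
\end{itemize}
In both cases, listing $y_i',x_i,x_i+1,y_i$ for the selected $i$ in increasing order respects all directions. The other positions can be inserted without separating $x_i$ from $x_i+1$. This gives $K$ gains (G1).
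\end{proof}

\begin{proposition}\label{prop:isotropic}
In the setting of Theorem~\ref{thm:rmt}, assume that $Q=a$ and $Q'=b$. Then $\|X^*X-a-b\|\leq2\sqrt{ab}+\eps$ with probability tending to one as $n\to\infty$, uniformly in $X$.
\end{proposition}

\begin{proof}
Put $Y_0=1$ and $Y_1=X$. Put $Y_{l+1}=X^*Y_l-aY_{l-1}$ for odd $l$, and $Y_{l+1}=XY_l-bY_{l-1}$ for even $l$. Then $Y_{2q}=P_q(X^*X)$, where $P_0=1$, $P_1=x-a$ and $P_{q+1}=(x-a-b)P_q-abP_{q-1}$. In terms of Chebyshev polynomials of the second kind,
\[
P_q(x)=(ab)^{q/2}\big(U_q(y)+\sqrt{b/a}\,U_{q-1}(y)\big),\qquad y=\frac{x-a-b}{2\sqrt{ab}}.
\]
If $|y|=\cosh t$ with $t>0$, then
\begin{equation}\label{eq:cheb}
\frac{|P_q(x)|}{(ab)^{q/2}}\geq U_q(|y|)-U_{q-1}(|y|)=\frac{\cosh((q+\frac12)t)}{\cosh(t/2)}\geq\frac{e^{qt}}2.
\end{equation}

Let $m=2q$. By the recursion, $Y_m$ is a sum over all collections of disjoint pairs of adjacent letters in the word $(X^*X)^q$, in which each chosen pair is replaced by minus its expectation. Wick's formula and inclusion--exclusion therefore give
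\[
\E\tr P_q(X^*X)^2=\sum_{\sigma\text{ reduced}}\val(\sigma).
\]
There are $m!$ pairings. By Lemma~\ref{lem:pairing}, the sum is at most
\[
(2m+1)^{25K^{10}}\,n\,(ab)^q(a/b)^{5K^5}+m!\,n^3a^{m-K}n^{-\delta K}.
\]
Take $q=\lfloor\log n\cdot\log\log n\rfloor$ and $K=\lfloor q^{1/11}\rfloor$. Then $\log n$ and $K^{10}\log m$ are $o(q)$, and $q\log q=o(K\log n)$. So the sum is at most $(ab)^qe^{o(q)}$. By \eqref{eq:cheb} and Markov's inequality, for fixed $t>0$ the probability that some eigenvalue of $X^*X$ has $|y|\geq\cosh t$ is at most $4e^{-2qt+o(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rmt}]
After increasing $a$ and $b$ slightly, we may assume that they are rational. Choose integers $n_1,n_2\geq n^3$ of size $O(n^3)$ with $a(\dim H_1+n_1)=b(\dim H_2+n_2)$. Since $\tr Q=\tr Q'$, we can define $\tau>0$ by
\[
\tau^2n_1n_2=an_1-\tr(b-Q')=bn_2-\tr(a-Q).
\]
Let $G_1,G_2,G_3$ be independent matrices of standard complex Gaussians, and define an operator $H_1\oplus\C^{n_1}\to H_2\oplus\C^{n_2}$ by
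\[
\widetilde X=\begin{pmatrix}X&n_1^{-1/2}(b-Q')^{1/2}G_1\\ n_2^{-1/2}G_2(a-Q)^{1/2}&\tau G_3\end{pmatrix}.
\]
Then $\E\widetilde X^*\widetilde X=a$ and $\E\widetilde X\widetilde X^*=b$.

We claim that $\kappa(\widetilde X)\leq\kappa+O(1/n)$. Each new block has the form $BGB'$ with $\|B\|^2\|B'\|^2=O(n^{-3})$. It contributes $(B\otimes B'^*)\circ\mathrm{flip}\circ(B'\otimes B^*)$ to $\mathsf T_3$, which has norm $O(n^{-3})$. For a family of coefficients put $v(A)=\sup_{|c|=1}\|\sum_ic_iA_i\|_{\HS}$. For two families $A,A'$ and vectors $f_j,h_i$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\sum_{i,j}\langle A_if_j,A'_jh_i\rangle\Big|
&=\Big|\sum_{p,q,r}\Big(\sum_i\overline{h_i(r)}A_i\Big)_{pq}\overline{\Big(\sum_j\overline{f_j(q)}A'_j\Big)_{pr}}\Big|\\
&\leq v(A)v(A')\Big(\sum_j\|f_j\|^2\Big)^{1/2}\Big(\sum_i\|h_i\|^2\Big)^{1/2}.
\end{align*}
The old coefficients have $v^2\leq\tr Q\leq an$, and the new ones have $v^2=O(n^{-3})$. So the blocks of $\mathsf T_1$ that involve new coefficients have norm $O(1/n)$. The same holds for $\mathsf T_2$, and the claim follows.

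Proposition~\ref{prop:isotropic} thus applies to $\widetilde X$, with a smaller $\delta$. The compression of $\widetilde X^*\widetilde X$ to $H_1$ is
\[
X^*X+(a-Q)^{1/2}\,n_2^{-1}G_2^*G_2\,(a-Q)^{1/2},
\]
and $\E\|n_2^{-1}G_2^*G_2-1\|_{\HS}^2\leq n^2/n_2\to0$. Hence, for large $n$, the set $\mathcal G$ of those $\xi$ with $\|X^*X-Q-b\|\leq2\sqrt{ab}+\eps/2$ has probability at least $1/2$.

For unit vectors $f,h$ we have $\sum_i|\langle A_if,h\rangle|^2=\langle\mathsf T_3(f\otimes h),h\otimes f\rangle\leq\kappa$. So $\xi\mapsto X$ is $\sqrt\kappa$-Lipschitz for the operator norm. By the Gaussian isoperimetric inequality, $\xi$ lies within distance $n^{\delta/4}$ of $\mathcal G$ with probability at least $1-\exp(-n^{\delta/2})$. In that event $X$ is within $n^{-\delta/4}$ of a matrix coming from $\mathcal G$. These matrices are uniformly bounded, and the theorem follows.
\end{proof}

\section{Random windows}

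Let $h_\alpha$ be the Hermite functions, with $h_0(t)=2^{d/4}e^{-\pi|t|^2}$. For a bounded function $\rho$ on $\R^{2d}$ put
\[
\Op(\rho)=\int\rho(z)\,\langle\,\cdot\,,\pi(z)h_0\rangle\,\pi(z)h_0\,dz.
\]
The map $\Op$ is positive, and $\Op(1)=1$. Let $\nu_R(z)=R^{-2d}e^{-\pi|z|^2/R^2}$ and $\Sigma_R=\Op(\nu_R)$. Standard Gaussian integrals (see \cite{Dau} and \cite[Chapter~1]{Fol}) give $\tr\Sigma_R=1$ and
\begin{gather}
\Sigma_Rh_\alpha=p_\alpha h_\alpha,\qquad p_\alpha=(1+R^2)^{-d}(1+R^{-2})^{-|\alpha|},\label{eq:eigen}\\
\tr(\Sigma_R\pi(u))=e^{-\pi(R^2+\frac12)|u|^2},\qquad\Sigma_R=\int e^{-\pi(R^2+\frac12)|u|^2}\pi(u)\,du.\label{eq:spread}
\end{gather}

From now on $\Lambda$ is non-resonant and of low complexity. Asymptotic notation refers to $L\to\infty$ through the scales at which \eqref{eq:nonres} holds. Put
\[
\eta=\frac{\delta}{48d},\qquad R=L^{1-3\eta},\qquad M=\lfloor L^{2-4\eta}\rfloor,
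\]
and consider the random window
\begin{equation}\label{eq:window}
g=\sum_{|\alpha|\leq M}\xi_\alpha\phi_\alpha,\qquad\phi_\alpha=\sqrt{p_\alpha}\,h_\alpha.
\end{equation}
Its covariance $\Sigma'$ is a truncation of $\Sigma_R$. Since $M/R^2\sim L^{2\eta}$, the trace norm of $\Sigma_R-\Sigma'$ decays faster than any power of $L$. Also $\|g\|_2\to1$ in probability, since $\max p_\alpha\to0$.

For a unit vector $y\in\R^{2d}$ we have $\pi(ty)=e^{itH}$, where $H$ is a combination of creation and annihilation operators with bounded coefficients. So, for fixed $k$, the function $H^kg$ is a combination of Hermite functions of degree at most $M+k$, and
\begin{equation}\label{eq:generator}
\|H^kg\|_2=O(M^{k/2})\|g\|_2.
\end{equation}

A \emph{patch} is a subset $F$ of $(\Lambda-x)\cap B_L$ for some $x$. For a patch $F$ we have
\[
C_{g,F}=\sum_{|\alpha|\leq M}\overline{\xi_\alpha}A_\alpha,\qquad A_\alpha=C_{\phi_\alpha,F}.
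\]
This is a Gaussian matrix from $H_1=\operatorname{span}\{\pi(\lambda)h_\alpha:\lambda\in F,\ |\alpha|\leq M\}$ to $H_2=\ell^2(F)$, and all $A_\alpha$ vanish on $H_1^\perp$. Both dimensions are $O(L^{4d})$.

To estimate $\kappa$ we use that a sum of unitaries with oscillating commutators has small norm. A related principle for Pauli operators underlies the commutation index of \cite{ACKK}.

\begin{lemma}\label{lem:unitaries}
For finite $F\subseteq\R^{2d}$ we have
\[
\Big\|\sum_{\lambda\in F}\pi(\lambda)\otimes\pi(\lambda)^*\Big\|\leq(\#F)^{3/4}\,\|W_2(F)\|^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $U_\lambda=\pi(\lambda)\otimes\pi(\lambda)^*$, and let $f$ be a unit vector. The matrices $G_{\lambda\mu}=\langle U_\mu^*U_\lambda f,f\rangle$ and $G'_{\lambda\mu}=\langle U_\lambda U_\mu^*f,f\rangle$ are positive semidefinite with unit diagonal. By \eqref{eq:comm}, $G'_{\lambda\mu}=e(2\Omega(\lambda,\mu))G_{\lambda\mu}$. The entrywise product of $G$ and $\overline{G'}$ is positive semidefinite with trace $\#F$. Hence
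\[
\|G\|_{\HS}^2=\sum_{\lambda,\mu}e(2\Omega(\lambda,\mu))\,G_{\lambda\mu}\overline{G'_{\lambda\mu}}\leq\#F\,\|W_2(F)\|.
\]
Finally, $\|\sum_\lambda U_\lambda f\|^2=\sum_{\lambda,\mu}G_{\lambda\mu}\leq\#F\,\|G\|_{\HS}$.
\end{proof}

\begin{lemma}\label{lem:parameters}
Uniformly over patches $F$, the matrix $X=C_{g,F}$ satisfies
\[
\|Q-\Op(\rho_F)\|=o(1),\qquad\|Q'-1\|=o(1),\qquad\kappa=O(L^{-\delta/8}),
\]
where $\rho_F(z)=\sum_{\lambda\in F}\nu_R(z-\lambda)$.
\end{lemma}

\begin{proof}
We have $Q=\sum_\lambda\pi(\lambda)\Sigma'\pi(\lambda)^*$ and $Q'_{\lambda\mu}=\tr(\Sigma'\pi(\lambda)^*\pi(\mu))$. Since $\#F=O(L^{2d})$, replacing $\Sigma'$ by $\Sigma_R$ causes a negligible error. The first claim follows. The second follows from \eqref{eq:spread} and uniform discreteness.

Define $\Phi e_\alpha=\phi_\alpha$, so that $\|\Phi\|^2\leq R^{-2d}=L^{-2d+\delta/8}$. The operator $\mathsf T_1$ maps $f\otimes e_\beta$ to $\sum_\lambda\pi(\lambda)\Phi e_\beta\otimes\Phi^*\pi(\lambda)^*f$. By Lemma~\ref{lem:unitaries} and \eqref{eq:nonres},
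\[
\|\mathsf T_1\|\leq\|\Phi\|^2\,O(L^{2d-\delta/4})=O(L^{-\delta/8}).
\]

The entry of $\mathsf T_2$ in row $(\lambda,\alpha)$ and column $(\mu,\beta)$ is $\langle\pi(\mu)\phi_\alpha,\pi(\lambda)\phi_\beta\rangle$. So the complex conjugate of this matrix has $(\lambda,\mu)$-block
\[
\Phi^*\pi(\mu)^*\pi(\lambda)\Phi=e(-\Omega(\lambda,\mu))\,\Phi^*\pi(\lambda)\pi(\mu)^*\Phi.
\]
Factoring out block diagonal operators on both sides gives $\|\mathsf T_2\|\leq R^{-2d}\|W_1(F)\|$.

The operator $\mathsf T_3$ has $(\lambda,\mu)$-block $\pi(\mu)\Sigma'\pi(\lambda)^*$. Replace $\Sigma'$ by $\Sigma_R$ and expand it by \eqref{eq:spread}. For fixed $u$, the block matrix with entries
\[
\pi(\mu)\pi(u)\pi(\lambda)^*=e(\Omega(u,\mu))\,e(-\Omega(\lambda,\mu))\,\pi(u)\pi(\lambda)^*\pi(\mu)
\]
has norm $\|W_1(F)\|$. The Gaussian in \eqref{eq:spread} has integral at most $R^{-2d}$. Thus $\|\mathsf T_3\|\leq R^{-2d}\|W_1(F)\|$, up to a negligible error. Now apply \eqref{eq:nonres}.
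\end{proof}

Put $F_x=(\Lambda-x)\cap B_{L/2}$ and $\Pi=\Op(1_{B_{L/2}})$.

\begin{proposition}\label{prop:local}
Let $\eps>0$. With probability tending to one, the following hold for all $x\in\R^{2d}$ simultaneously:
\begin{enumerate}
\item $\|C_{g,F_x}\|^2\leq(\sqrt{D^+}+1)^2+\eps$;
\item $C_{g,F_x}C_{g,F_x}^*\geq(1-\sqrt{D^+})^2-\eps$, if $D^+<1$;
\item $C_{g,\Lambda-x}^*C_{g,\Lambda-x}\geq D^-\Pi+1-2\sqrt{D^-}-\eps$, if $D^->1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps_0>0$ be small in terms of $\eps$ and $D^\pm$. Choose points $x_j$ as in Definition~\ref{def:main} at scale $L^{d+2}$, and put $E_j=(\Lambda-x_j)\cap B_L$. By Lemma~\ref{lem:parameters}, Theorem~\ref{thm:rmt} applies to any patch with $n=\lceil L^{5d}\rceil$. For fixed $a$ and $b$, its failure probability is at most $\exp(-L^c)$ for some $c>0$. By low complexity, we may therefore assume its conclusion for two patches for each $j$. We also assume that $\|g\|_2\leq2$.

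Partition $\R^{2d}$ into cubes of a fixed large side length $\ell$. Since $\nu_R$ varies on the scale $R\to\infty$, a set with at most $m_0$ points in each cube has $\sum_\lambda\nu_R(z-\lambda)\leq m_0\ell^{-2d}+o(1)$, uniformly in $z$. Equality holds if each cube contains exactly $m_0$ points.

The first patch is $E_j$. By the above, $X=C_{g,E_j}$ has $Q\leq D^++\eps_0$ and $Q'\leq1+\eps_0$ for large $L$. Apply Theorem~\ref{thm:rmt} to $X$ if $D^+\geq1$, and to $X^*$ if $D^+<1$. This gives (1) and (2) for $E_j$ in place of $F_x$, with $\eps/2$ in place of $\eps$.

Suppose that $D^->1$. Choose $\ell$ and $m_0$ such that every cube of side $\ell$ contains at least $m_0$ points of $\Lambda$, and $a_0=m_0\ell^{-2d}$ exceeds both $1$ and $D^--\eps_0$. Select exactly $m_0$ points of $\Lambda-x_j$ in each cube of the partition. The second patch $E_j'$ consists of the selected points in $B_L$. Then $\rho_{E_j'}\leq a_0+o(1)$ everywhere. Since $R=o(L)$, we also have $\rho_{E_j'}\geq a_0-o(1)$ on $B_{L/2}$. Theorem~\ref{thm:rmt}, with $a=a_0+\eps_0$ and $b=1+\eps_0$, gives
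\[
C_{g,E_j'}^*C_{g,E_j'}\geq Q+b-2\sqrt{ab}-\eps_0\geq D^-\Pi+1-2\sqrt{D^-}-\eps/2.
\]
The first inequality also holds on $H_1^\perp$, where $C_{g,E_j'}$ and $Q$ vanish.

Now let $x$ be arbitrary, and take the corresponding $j$. Moving points by at most $L^{-d-2}$ maps $F_x$ injectively into $E_j$, and maps $E_j'$ injectively into $\Lambda-x$. By \eqref{eq:generator}, such a move changes $\pi(\lambda)g$ by $O(L^{-d-1})$, up to a phase. There are $O(L^{2d})$ points, so the analysis operators change by $O(1/L)$ in norm, up to diagonal unitaries. All three claims follow.
\end{proof}

To glue these local estimates we need a Bernstein-type inequality.

\begin{lemma}\label{lem:bernstein}
If $\|g\|_2\leq2$ and $L$ is large, then
\[
\|C_{\pi(y)g,\Lambda}-C_{g,\Lambda}\|\leq L^{1-\eta}|y|\,(1+\|C_{g,\Lambda}\|)\qquad\text{for all }y\in\R^{2d}.
\]
\end{lemma}

\begin{proof}
Let $|y|=1$ and $u(t)=C_{\pi(ty)g,\Lambda}$. By \eqref{eq:comm}, $\|u(t)\|=\|C_{g,\Lambda}\|$ and $\|u^{(k)}(t)\|=\|C_{H^kg,\Lambda}\|$. Recall that $\|C_{h,\Lambda}\|=O(\|h\|_{M^1})$, where $M^1$ is Feichtinger's algebra \cite[Section~2]{GOR}, and that $\|h\|_{M^1}=O(M^d)\|h\|_2$ for combinations $h$ of Hermite functions of degree $O(M)$. Together with \eqref{eq:generator}, this gives $\|u^{(k)}(t)\|=O(M^{d+k/2})$. The Landau--Kolmogorov inequality, applied to the matrix coefficients of $u$, yields
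\[
\sup_t\|u'(t)\|=O\big(\|C_{g,\Lambda}\|^{1-1/k}M^{d/k+1/2}\big).
\]
Since $M^{1/2}\leq L^{1-2\eta}$, it suffices to fix $k>2d/\eta$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $L$ large and $g$ as in Proposition~\ref{prop:local}, with $\|g\|_2$ close to $1$. Write $C_h=C_{h,\Lambda}$. We prove the three estimates up to errors that tend to zero with $\eps$ and $1/L$. Shrinking $\eps$ and normalizing $g$ then gives the stated form. We average over the location of the patch, as in the IMS localization formula for Schr\"odinger operators.

Let $\chi(z)=L^{-d}\chi_0(z/L)$, where $\chi_0\in C_c^\infty(B_{1/2})$ is fixed with $\|\chi_0\|_2=1$. Write $\chi(z)=\int\tau(y)e(\Omega(y,z))\,dy$. Then $\|\tau\|_2=1$ and $\int|\tau(y)|^2|y|^2\,dy=O(L^{-2})$. By \eqref{eq:comm}, $e(\Omega(y,\lambda))\pi(\lambda)g=\pi(y)^*\pi(\lambda)\pi(y)g$. So, for a finitely supported unit vector $c\in\ell^2(\Lambda)$, Plancherel's theorem gives
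\begin{equation}\label{eq:ims}
\int\Big\|\sum_\lambda\chi(\lambda-x)c_\lambda\pi(\lambda)g\Big\|_2^2\,dx=\int|\tau(y)|^2\,\|C_{\pi(y)g}^*c\|_2^2\,dy.
\end{equation}
We have $\int\sum_\lambda|\chi(\lambda-x)c_\lambda|^2\,dx=1$. Hence the left side of \eqref{eq:ims} obeys the upper bound in Proposition~\ref{prop:local}(1), and also the lower bound in Proposition~\ref{prop:local}(2) if $D^+<1$. By Lemma~\ref{lem:bernstein}, the square root of the right side differs from $\|C_g^*c\|_2$ by $O(L^{-\eta})(1+\|C_g\|)$. Since $\|C_g\|$ is finite, taking the supremum over $c$ proves (1). In particular $\|C_g\|=O(1)$, and (2) follows.

For (3), let $R_1=L^{1-\eta/2}$ and $Z=\Sigma_{R_1}^{1/2}$, so that $\|Z\|_{\HS}=1$. By \eqref{eq:eigen}, $Z$ is a multiple of $\Sigma_{R_2}$ for some $R_2\geq R_1$. By \eqref{eq:spread}, $Z=\int\zeta(y)\pi(y)\,dy$ for a Gaussian $\zeta$ with $\|\zeta\|_2=1$ and $\int\zeta(y)^2|y|^2\,dy=O(R_1^{-2})$. For a unit vector $f\in L^2(\R^d)$ we have
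\[
\pi(x)Z\pi(x)^*f=\int\zeta(y)\,e(\Omega(y,x))\,\pi(y)f\,dy.
\]
By \eqref{eq:comm}, $\|C_{g,\Lambda-x}h\|=\|C_g\pi(x)h\|$ and $\|C_g\pi(y)f\|=\|C_{\pi(-y)g}f\|$. Plancherel's theorem therefore gives
\begin{equation}\label{eq:ims2}
\int\|C_{g,\Lambda-x}Z\pi(x)^*f\|^2\,dx=\int\zeta(y)^2\,\|C_{\pi(-y)g}f\|^2\,dy.
\end{equation}
By the orthogonality relations, $\int\langle S\pi(x)^*f,\pi(x)^*f\rangle\,dx=\tr S$ for every trace class operator $S$. By Proposition~\ref{prop:local}(3), the left side of \eqref{eq:ims2} is thus at least
\[
D^-\tr(\Pi\Sigma_{R_1})+1-2\sqrt{D^-}-\eps=(\sqrt{D^-}-1)^2-\eps-o(1).
\]
Here we used that $\tr(\Pi\Sigma_{R_1})=\int_{B_{L/2}}\nu_{R_1}*\nu_1\to1$, because $R_1=o(L)$. By Lemma~\ref{lem:bernstein}, the square root of the right side of \eqref{eq:ims2} is at most $\|C_gf\|+O(L^{-\eta/2})$. This proves (3).

The necessity of the density conditions is \cite[Corollary~1.2]{GOR}.
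\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Self-similar tilings are linearly repetitive \cite[Lemma~2.3]{Sol98}. So $\Lambda$ has low complexity by Proposition~\ref{prop:LR}. It is non-resonant by Proposition~\ref{prop:selfsimilar}, and Theorem~\ref{thm:2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Dilates of $\Lambda$ are linearly repetitive. Combine Proposition~\ref{prop:LR} with Theorem~\ref{thm:2}.
\end{proof}

\section{Applications}

\begin{example}
The substitution $a\mapsto abbb$, $b\mapsto a$ has factor $\vartheta=(1+\sqrt{13})/2$, with tile lengths $\vartheta$ and $1$. The other conjugate of $\vartheta$ has modulus greater than one. Let $\Lambda_0\subseteq\R$ be the vertex set of a repetitive tiling fixed by the square of this substitution, and let $\Lambda=A\Lambda_0^{2d}$ with $A\in\mathrm{GL}(2d,\R)$. Then $\Lambda$ is self-similar and non-rational for every $A$. So it admits a Schwartz Gabor frame whenever its density exceeds one. The tiling dynamical system of $\Lambda_0$ is weakly mixing \cite{Sol97}, so there is no almost periodic structure to exploit.
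\end{example}

\begin{example}
Let $\Lambda$ be any self-similar set, for instance a product of $d$ vertex sets of self-similar Penrose tilings. Dilation by $s$ multiplies $\Omega$ by $s^2$. Hence $s\Lambda$ is non-rational, and Theorem~\ref{thm:1} applies, for all $s>0$ outside a countable set.
\end{example}

\begin{example}
Non-resonance passes to subsets. By Proposition~\ref{prop:selfsimilar} and Theorem~\ref{thm:2}, every subset of a non-rational lattice that has low complexity and lower density greater than one admits a Schwartz Gabor frame. Taking the whole lattice recovers the existence theorem for non-rational lattices \cite{JL,ETV}, now with explicit frame bounds.
\end{example}

\begin{example}\label{ex:fail}
Aperiodicity cannot replace non-rationality. Let $d\geq2$. The lattice $\Gamma=\Z^{2d-1}\times\frac12\Z$ admits no Schwartz Gabor frame \cite[Theorem~1.2]{DLT}. Label the unit cube at $n\in\Z^{2d}$ by $\sum_it(n_i)$ modulo $2$, where $t$ is a two-sided Thue--Morse sequence. This is a non-periodic self-similar tiling with $\vartheta=4$. Mark the point $0$ in both prototiles, and the point $(0,\dots,0,\frac12)$ in one of them. The resulting set $\Lambda$ is aperiodic and repetitive, has finite local complexity, and has density $3/2$. It is contained in $\Gamma$, so it admits no Schwartz Gabor frame. On the other hand, by Theorem~\ref{thm:1}, $s\Lambda$ admits one whenever $s^{2d}<3/2$ and $s^2\notin\Q$.
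\end{example}

\begin{remark}
The window in Theorem~\ref{thm:2} can be taken in $C_c^\infty(\R^d)$. Indeed, this space is dense in $M^1$, and $\|C_{h,\Lambda}\|=O(\|h\|_{M^1})$.
\end{remark}

\begin{remark}
Two cases of Problem~\ref{prob} are not covered by our method. The first is that of rational self-similar sets. For lattices the answer is given by the inequality of \cite{ETV,CP}, and we do not know its analogue for tilings. The second is that of sets of positive entropy, for which the union bound in Proposition~\ref{prop:local} fails. For example, we do not know whether every subset of a non-rational lattice with lower density greater than one admits a Schwartz Gabor frame.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACKK} E.~R. Anschuetz, C.-F. Chen, B.~T. Kiani and R.~King, \emph{Strongly interacting fermions are nontrivial yet nonglassy}, Phys. Rev. Lett. 135 (2025).

\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023), 419--487.

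\bibitem{Buc} A.~Buchholz, \emph{Operator Khintchine inequality in non-commutative probability}, Math. Ann. 319 (2001), 1--16.

\bibitem{BS} A.~I. Bufetov and B.~Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. 260 (2014), 84--129.

\bibitem{CP} A.~Caragea and G.~Pfander, \emph{Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255.

\bibitem{Dau} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory 34 (1988), 605--612.

\bibitem{DLT} J.~de Dios Pont, L.~Liehr and M.~A. Taylor, \emph{On the existence problem of regular Gabor frames}, arXiv:2606.26052.

\bibitem{ETV} U.~Enstad, H.~Thiel and E.~Vilalta, \emph{Criteria for the existence of Schwartz Gabor frames over rational lattices}, Int. Math. Res. Not. IMRN (2025).

\bibitem{Fol} G.~B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

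\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a and J.~L. Romero, \emph{Deformation of Gabor systems}, Adv. Math. 277 (2015), 388--425.

\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen, \emph{Random matrices and $K$-theory for exact $C^*$-algebras}, Doc. Math. 4 (1999), 341--450.

\bibitem{JL} M.~S. Jakobsen and F.~Luef, \emph{Duality of Gabor frames and Heisenberg modules}, J. Noncommut. Geom. 14 (2020), 1445--1500.

\bibitem{Kre} M.~Kreisel, \emph{Gabor frames for quasicrystals, $K$-theory, and twisted gap labeling}, J. Funct. Anal. 270 (2016), 1001--1030.

\bibitem{LP} J.~C. Lagarias and P.~A.~B. Pleasants, \emph{Repetitive Delone sets and quasicrystals}, Ergodic Theory Dynam. Systems 23 (2003), 831--867.

\bibitem{LMZ} R.~Liu, X.~Ma and Y.~Zheng, \emph{Full Gabor frames, its existence problem, and a non-uniform Balian--Low type theorem}, arXiv:2606.19800.

\bibitem{Lyu} Yu.~I. Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, in Entire and subharmonic functions, Adv. Soviet Math. 11, Amer. Math. Soc., 1992, 167--180.

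\bibitem{PRT} G.~E. Pfander, H.~Rauhut and J.~A. Tropp, \emph{The restricted isometry property for time-frequency structured random matrices}, Probab. Theory Related Fields 156 (2013), 707--737.

\bibitem{Rie} M.~A. Rieffel, \emph{Projective modules over higher-dimensional noncommutative tori}, Canad. J. Math. 40 (1988), 257--338.

\bibitem{Sal} P.~Salanevich, \emph{Extreme singular values of random time-frequency structured matrices}, arXiv:1902.01062.

\bibitem{SW} K.~Seip and R.~Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{Sol97} B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997), 695--738.

\bibitem{Sol98} B.~Solomyak, \emph{Nonperiodicity implies unique composition for self-similar translationally finite tilings}, Discrete Comput. Geom. 20 (1998), 265--279.

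\bibitem{Tro} J.~A. Tropp, \emph{Second-order matrix concentration inequalities}, Appl. Comput. Harmon. Anal. 44 (2018), 700--736.

\end{thebibliography}

\end{document}
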